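\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{propo}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\conv}{\mathrm{conv}}
\newcommand{\op}{\mathbf{op}}
\newcommand{\er}{\mathbf{er}}
\newcommand{\sce}{\mathbf{sce}}
\newcommand{\sro}{\mathbf{sro}}
\newcommand{\ser}{\mathbf{ser}}
\newcommand{\ses}{\mathbf{ses}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\ZZ}{\mathcal{Z}}

\begin{document}

\title{Tight Bounds for Transition Operations over Plane Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Nichols, Pilz, T\'oth, and Zehmakan showed that any two noncrossing spanning trees on the same $n$ points in the plane are $O(\log n)$ simultaneous rotations apart. For rotations across empty triangles, their bound was linear. We prove that $O(\log n)$ simultaneous empty-triangle rotations always suffice. We also prove that $\Omega(\log n)$ steps may be needed even if each step can go to an arbitrary compatible tree, which improves the $\Omega(\log n/\log\log n)$ bound of Buchin, Razen, Uno, and Wagner. Thus the worst-case diameter of the transition graph is $\Theta(\log n)$ for simultaneous compatible exchanges, rotations, and empty-triangle rotations. The lower bound also holds, and is tight, for compatible perfect matchings. Finally, we show that the worst-case diameter under single empty-triangle rotations is $\Theta(n\log n)$.
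\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $S$ be a set of $n$ points in the plane, and let $\TT(S)$ be the set of its \emph{plane trees}, that is, spanning trees drawn with pairwise noncrossing straight-line edges. The number of steps needed to get from one plane tree to another depends on which changes count as a step. Nichols, Pilz, T\'oth, and Zehmakan~\cite{NPTZ} arranged five operations from the literature into a hierarchy, and we use their terminology.

\paragraph{Elementary Operations.}
We identify a graph with its edge set. Suppose that $T_1,T_2\in\TT(S)$ differ in one edge, say $T_2=T_1-e_1+e_2$. The step from $T_1$ to $T_2$ is
\begin{itemize}\itemsep 0pt
\item an \textbf{exchange} in every case;
\item a \textbf{compatible exchange} if $e_1$ and $e_2$ do not cross;
\item a \textbf{rotation} if $e_1=pq$ and $e_2=pr$ for some $p,q,r\in S$;
\item an \textbf{empty-triangle rotation} ($\er$) if, in addition, both trees avoid the interior of $\Delta(pqr)$;
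\item an \textbf{edge slide} if, in addition, both trees contain $qr$.
\end{itemize}

\paragraph{Simultaneous Operations.}
A simultaneous operation may replace many edges at once. It asks for a bijection between $T_1\setminus T_2$ and $T_2\setminus T_1$ in which every pair meets the geometric condition of the elementary operation. For the last four operations, $T_1$ and $T_2$ must also be \emph{compatible}, meaning that $T_1\cup T_2$ is noncrossing. We abbreviate the simultaneous versions of these four operations by $\sce$, $\sro$, $\ser$, and $\ses$.

An operation $\op$ turns $\TT(S)$ into the vertex set of a \emph{transition graph}. We write $f_{\op}(n)$ for the largest diameter of this graph over all $n$-point sets $S$. From the definitions,
\begin{equation}\label{eq:chain}
f_{\sce}(n)\le f_{\sro}(n)\le f_{\ser}(n)\le f_{\ses}(n).
\end{equation}

\paragraph{General Position.}
Throughout, $n\ge 3$ and no three points of $S$ are collinear. Our lower bounds start from sets $S_0$ with collinear triples. A \emph{perturbation} of $S_0$ is a set in general position obtained by moving the points so little that noncollinear triples keep their orientations and disjoint segments stay disjoint.

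\paragraph{Organization.}
Sections~\ref{ssec:results} and~\ref{ssec:previous} compare our results with earlier work. Sections~\ref{sec:compatible} and~\ref{sec:single} contain the two lower bounds, and Section~\ref{sec:simultaneous} the upper bound; these three sections are independent of each other. Section~\ref{sec:labeled} treats trees with labeled edges, and Section~\ref{sec:conclusion} lists what remains open.

\subsection{Contributions and Related Previous Results}
\label{ssec:results}

Table~\ref{tbl:bounds} shows the orders of magnitude. Four of its ten entries were undetermined. We settle three of them; the fourth, for simultaneous edge slides, remains open.

\begin{table}[ht]
\centering
\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|l|l|l|}
\hline
 & \multicolumn{2}{l|}{Single operations} & \multicolumn{2}{l|}{Simultaneous operations}\\
Operation & Previous & New & Previous & New\\
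\hline\hline
Exchange & $\Theta(n)$ & & $1$ & \\
\hline
Compatible Ex. & $\Theta(n)$ & & $\Omega(\frac{\log n}{\log\log n})$, $O(\log n)$ & $\Theta(\log n)$ [Thm.~\ref{thm:compatible}]\\
\hline
Rotation & $\Theta(n)$ & & $\Omega(\frac{\log n}{\log\log n})$, $O(\log n)$ & $\Theta(\log n)$ [Thm.~\ref{thm:compatible}]\\
\hline
Empty-Tri.~Rot. & $\Omega(n)$, $O(n\log n)$ & $\Theta(n\log n)$ [Thm.~\ref{thm:single}] & $\Omega(\log n)$, $O(n)$ & $\Theta(\log n)$ [Thm.~\ref{thm:main}]\\
\hline
Edge Slide & $\Theta(n^2)$ & & $\Omega(n)$, $O(n^2)$ & \\
\hline
\end{tabular}
\caption{Worst-case diameters of the transition graphs on $n$ points. The previous bounds are from~\cite{AAH,AR,AF,BRUW,NPTZ}.}
\label{tbl:bounds}
\end{table}

\paragraph{Compatible Exchange and Rotation.}
Aichholzer, Aurenhammer, and Hurtado~\cite{AAH} proved $f_{\sce}(n)=O(\log n)$, and Nichols et al.~\cite[Theorem~1]{NPTZ} strengthened this to $f_{\sro}(n)=O(\log n)$. A sublogarithmic bound on $f_{\sce}(n)$ was conjectured in~\cite{AAHK}, while Buchin, Razen, Uno, and Wagner~\cite{BRUW} showed $f_{\sce}(n)=\Omega(\log n/\log\log n)$. We prove $f_{\sce}(n)=\Omega(\log n)$ (Theorem~\ref{thm:compatible}). The mechanism, a point trapped between two long edges within a recursive construction, is that of~\cite{BRUW}. The gain comes from an averaging argument that needs only two copies at each level of the recursion.

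\paragraph{Empty-Triangle Rotation.}
For simultaneous operations, Nichols et al.~\cite[Theorems~7 and~8]{NPTZ} proved $f_{\ser}(n)<8n$ and $f_{\ser}(n)=\Omega(\log n)$. Our main result is $f_{\ser}(n)=O(\log n)$ (Theorem~\ref{thm:main}). So their logarithmic bound for rotations holds even if every rotation must sweep an empty triangle. Together with~\eqref{eq:chain} and Theorem~\ref{thm:compatible}, this gives
\[
f_{\sce}(n),\ f_{\sro}(n),\ f_{\ser}(n)=\Theta(\log n).
\]
For single operations, they proved $f_{\er}(n)=O(n\log n)$~\cite[Theorem~6]{NPTZ}, and only linear lower bounds were known. We show that their upper bound is tight (Theorem~\ref{thm:single}).

\paragraph{Labeled Edges.}
When the edges carry labels, we reduce the upper bound of~\cite{NPTZ} for simultaneous rotations from $O(n)$ to the optimal $O(\log n)$ (Proposition~\ref{pro:labeled}).

\subsection{Further Related Work}
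\label{ssec:previous}

Recent work on plane trees has concentrated on the leading constant for single operations in convex position. There, the diameter under exchanges lies between $(\frac{11}{7}-o(1))n$~\cite{BDKUV} and $\frac53n$~\cite{BKUV}, and it is at most $\frac53n$ under compatible exchanges and $\frac74n$ under rotations~\cite{ADV}.

Any two noncrossing perfect matchings on $n$ points are joined by a sequence of $O(\log n)$ such matchings in which consecutive ones are compatible~\cite{ABD}. Razen~\cite{Razen} gave a lower bound of $\Omega(\log n/\log\log n)$. Corollary~\ref{cor:matchings} closes this gap as well.

Our upper bound uses Kirkpatrick's hierarchy of triangulations~\cite{Kirkpatrick}. Repeatedly discarding a constant fraction of the vertices is also a known technique for simultaneous operations~\cite{Galtier,NPTZ}. We update all levels of a hierarchy at the same time, a form of pipelining familiar from parallel merge sort~\cite{Cole}. The lower bound for single rotations rests on the connection between lattice triangles and Farey neighbors, which has been used before for flips in lattice triangulations; see~\cite{SS}.

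\section{Compatible Exchange and Rotation}
\label{sec:compatible}

Fix an integer $L\ge1$. For $y\in\{1,\dots,2^{L+1}-1\}$, the \emph{level} of $y$ is the largest $j$ such that $2^j$ divides $y$. If $j=0$, then \emph{row} $y$ consists of the points $(0,y)$ and $(1,y)$. If $j\ge1$, it consists of the points $(i/2^j,y)$ for $i=1,\dots,2^j$. There are $2^{L-j}$ rows of level $j$, so the rows contain $(L+2)2^L$ points in total. Two segments \emph{cross properly} if they meet in a single point that is interior to both.

\begin{lemma}\label{lem:rows}
Let $S_0$ consist of all rows and finitely many points on the $x$-axis. Let $G_0,\dots,G_m$ be straight-line graphs on $S_0$ without isolated vertices, such that no edge of $G_t$ properly crosses an edge of $G_{t+1}$. Suppose that $G_0$ joins the two points of every row of level $0$, and that every edge of $G_m$ is vertical or lies on the $x$-axis. Then $m>L/5$.
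\end{lemma}
\begin{proof}
Put $G_t=G_m$ for $t>m$. The \emph{block} of a row $y$ of level $j$ is the slab
\[
B=\mathbb{R}\times[y-2^j+1,\ y+2^j-1],
\]
and we say that it has level $j$. For $j\ge1$, it contains two blocks $B'$ and $B''$ of level $j-1$, one strictly above row $y$ and one strictly below it. All rows in $B$ other than $y$ have level less than $j$.

A \emph{$j$-interval} is an interval $[(i-1)/2^j,i/2^j]$ with $i\in\{1,\dots,2^j\}$. A graph \emph{spans} an interval $[a,b]$ in $B$ if one of its edges contains a segment that lies in $B$ and whose endpoints have $x$-coordinates $a$ and $b$. For a block $B$ of level $j$, let $\mu_t(B)\le1$ be the total length of the $j$-intervals that $G_t$ spans in $B$. We claim that, for $j\ge1$,
\begin{equation}\label{eq:block}
\mu_t(B')+\mu_t(B'')\le\mu_t(B)+2\mu_{t+1}(B).
\end{equation}

Consider a $(j-1)$-interval $[a,b]$. If $G_t$ spans it in $B'$ or in $B''$, then $G_t$ spans both of its halves in $B$. It therefore suffices to show that if $G_t$ spans $[a,b]$ in both $B'$ and $B''$, then $G_{t+1}$ spans at least one of its halves in $B$.

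The two spanning segments are the top and bottom sides of a trapezoid $R\subset B$ with vertical sides on the lines $x=a$ and $x=b$. The point $q=(\frac{a+b}{2},y)$ belongs to $S_0$ and lies in the interior of $R$. It is the only point of $S_0\cap R$ strictly between the two lines. Follow an edge of $G_{t+1}$ from $q$. It cannot end before it reaches the boundary of $R$, and it cannot properly cross the top or bottom side. Hence it reaches one of the vertical sides, and spans half of $[a,b]$ in $B$. This proves~\eqref{eq:block}.

Let $N_j(t)$ be the sum of $\mu_t(B)$ over the blocks of level $j$. Then $N_0(0)=2^L$, and \eqref{eq:block} gives $N_{j-1}(t)\le N_j(t)+2N_j(t+1)$. Applying this $L$ times, we get
\[
2^L\le\sum_{t=0}^{L}\binom Lt2^tN_L(t).
\]
There is just one block of level $L$, and it misses the $x$-axis. So $N_L(t)\le1$ for all $t$, and $N_L(t)=0$ for $t\ge m$. Consequently,
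\[
2^L\le\sum_{t<m}\binom Lt2^t\le4^m\sum_{t=0}^L\binom Lt2^{-t}=4^m\Bigl(\frac32\Bigr)^L,
\]
and $m\ge\frac L2\log_2\frac43>\frac L5$.
\end{proof}

\begin{theorem}\label{thm:compatible}
Some sets of $n$ points admit two plane trees that are at least $(\frac15-o(1))\log_2n$ simultaneous compatible exchanges apart. Hence $f_{\sce}(n)=\Theta(\log n)$ and $f_{\sro}(n)=\Theta(\log n)$.
\end{theorem}
\begin{proof}
Choose the largest $L$ with $(L+3)2^L<n$, so that $L=\log_2n-O(\log\log n)$. Let $S_0$ consist of the rows, the points $(i/2^L,0)$ for $i=0,\dots,2^L$, and enough points on the $x$-axis to the right of $(1,0)$ to make $|S_0|=n$.

Let $T$ join consecutive points on every horizontal line and on the line $x=1$. Let $T'$ join consecutive points on every vertical line and on the $x$-axis. Both are plane trees on a perturbation $S$ of $S_0$. A proper crossing in $S_0$ is also a crossing in $S$. So any sequence of simultaneous compatible exchanges from $T$ to $T'$, drawn on $S_0$, satisfies the hypotheses of Lemma~\ref{lem:rows}. The matching upper bounds follow from~\eqref{eq:chain} and~\cite[Theorem~1]{NPTZ}, or from Theorem~\ref{thm:main}.
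\end{proof}

\begin{corollary}\label{cor:matchings}
For even $n$, some sets of $n$ points admit two noncrossing perfect matchings such that every sequence of noncrossing perfect matchings between them, with consecutive ones compatible, has length $\Omega(\log n)$.
\end{corollary}
\begin{proof}
Take the rows for the same $L$. On each vertical line that contains an odd number of their points, add the point on the $x$-axis. Every row has even size, so an even number of points is added. Pad the set to $n$ points with pairs on the $x$-axis to the right of $(1,0)$. The first matching pairs up consecutive points on every horizontal line. The second does so on every vertical line with $x\le1$, and keeps the padding pairs. Perturb the points and apply Lemma~\ref{lem:rows}.
\end{proof}

\section{Empty-Triangle Rotation}
\label{sec:single}

For a nonzero vector $u=(a,b)\in\mathbb{Z}^2$, put $u^{\pm}=a\pm b\sqrt2$. Then $|u^+u^-|=|a^2-2b^2|\ge1$. Define
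\[
\sigma(u)=\Bigl|\log_{10}\bigl|u^+/u^-\bigr|\Bigr|.
\]
This quantity depends only on the direction of $u$, so it is defined for segments between lattice points. It vanishes on horizontal and vertical segments.

\begin{lemma}\label{lem:lattice}
If a lattice triangle has no lattice point in its interior, then the values of $\sigma$ on any two of its sides differ by at most $2$.
\end{lemma}
\begin{proof}
First let $u,v\in\mathbb{Z}^2$ satisfy $|\det(u,v)|=1$, and put $\alpha=|u^+v^-|$ and $\beta=|u^-v^+|$. Then $\alpha\beta\ge1$ and $|\alpha-\beta|\le|u^+v^--u^-v^+|=2\sqrt2$. Hence
\[
\frac\alpha\beta+\frac\beta\alpha=2+\frac{(\alpha-\beta)^2}{\alpha\beta}\le10,
\]
and so $|\sigma(u)-\sigma(v)|\le|\log_{10}(\alpha/\beta)|\le1$.

Now write the sides of the triangle as $g_iu_i$, with primitive vectors $u_i$ and integers $g_1\ge g_2\ge g_3\ge1$. By Pick's theorem, twice its area is $g_1+g_2+g_3-2$. For $i=2,3$, this yields
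\[
g_1g_i\,|\det(u_1,u_i)|=g_1+g_2+g_3-2\le2g_1+g_i-2<2g_1g_i.
\]
Thus $|\det(u_1,u_i)|=1$, and both $\sigma(u_2)$ and $\sigma(u_3)$ are within $1$ of $\sigma(u_1)$.
\end{proof}

\begin{theorem}\label{thm:single}
Some sets of $n$ points admit two plane trees that are $\Omega(n\log n)$ empty-triangle rotations apart. Hence $f_{\er}(n)=\Theta(n\log n)$.
\end{theorem}
\begin{proof}
Let $k=\lfloor\sqrt n\rfloor\ge2$, and let $S_0$ consist of the first $n$ points of $\{0,\dots,k-1\}\times\{0,1,2,\dots\}$, listed row by row from left to right. Every lattice point of $\conv(S_0)$ belongs to $S_0$. Let $S$ be a perturbation of $S_0$. For $T\in\TT(S)$, put $\sigma(T)=\sum_{e\in T}\sigma(e)$, where the directions are taken in $S_0$.

The triangle of an empty-triangle rotation has no point of $S$ in its interior. In $S_0$, therefore, it is either degenerate or free of interior lattice points. In the first case $\sigma(T)$ does not change. In the second it changes by at most $2$, by Lemma~\ref{lem:lattice}.

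Let $a+b\sqrt2$ be the largest power $(1+\sqrt2)^r$, $r\ge0$, that does not exceed $k/2$, and let $u=(a,b)$. Then $|a^2-2b^2|=1$. So $u$ is primitive, and
\[
\sigma(u)=2\log_{10}(a+b\sqrt2)\ge2\log_{10}(k/5).
\]
As $0\le a,b\le k/2$, at least $k^2/4$ segments join two points of $S_0$ with difference $u$. They form disjoint paths, which can be extended to a tree $T\in\TT(S)$. Then $\sigma(T)\ge\frac{k^2}{2}\log_{10}(k/5)$. The tree $T'$ formed by the horizontal unit segments and the unit segments on the $y$-axis has $\sigma(T')=0$. So at least $\frac{k^2}{4}\log_{10}(k/5)=\Omega(n\log n)$ rotations are needed to get from $T$ to $T'$. The upper bound is~\cite[Theorem~6]{NPTZ}.
\end{proof}

\section{Simultaneous Empty-Triangle Rotation}
\label{sec:simultaneous}

By a \emph{round} we mean a simultaneous empty-triangle rotation whose triangles are pairwise interior-disjoint. The reverse of a round is again a round.

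\begin{theorem}\label{thm:main}
For every set $S$ of $n$ points, any two trees in $\TT(S)$ are joined by a sequence of $O(\log n)$ rounds. Hence $f_{\ser}(n)=\Theta(\log n)$.
\end{theorem}

Here is the plan. We delete vertices from a triangulation containing the first tree until a single triangle remains, and then insert vertices until we reach a triangulation containing the second tree. Both parts take $O(\log n)$ steps. At each step, the absent points are grouped by the face that contains them. The tree runs along the convex hull of each group, which lets an edge pass the group in $O(1)$ rounds (Section~\ref{ssec:rooms}).

The groups change at every step, and there is no time to rebuild them from scratch. Instead, inside each group we keep the hulls of the subgroups that will be needed one step later, inside those the hulls needed two steps later, and so on. All levels of this hierarchy can be advanced together in $O(1)$ rounds (Section~\ref{ssec:standard}).

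\subsection{Rooms}
\label{ssec:rooms}

A \emph{convex partition} of a point set is a partition into \emph{clusters} with pairwise disjoint convex hulls. The edges of these hulls are called \emph{hull edges}. A cluster of one point has no hull edge, and a cluster of two points has one.

A \emph{room} is a pair $(Q,\YY)$, where $Q$ is a closed simple polygon with vertices in $S$, and $\YY$ is a convex partition of $S\cap Q$ whose hulls lie in $Q$. It is a \emph{$k$-room} if $|\YY|\le k$. When $\YY$ partitions a larger set, the notation $(Q,\YY)$ refers to its restriction to $Q$. The \emph{nodes} of the room are the vertices of the hulls of its clusters; they include the vertices of $Q$. The vertices of $Q$ are the \emph{roots}, and all other nodes are \emph{inner}. We also allow one vertex of $Q$ to be declared inner rather than a root, provided that it is a cluster by itself. This variant is used only in Step~2 of the proof of Lemma~\ref{lem:advance}.

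The \emph{free space} is the interior of $Q$ minus the hulls of the clusters. A \emph{diagonal} is a segment between two nodes whose relative interior lies in the free space. A \emph{triangulation} of the room consists of the edges of $Q$, the hull edges, and a maximal set of noncrossing diagonals. It divides the free space into \emph{free triangles}, which have no point of $S$ in their interior. Its \emph{dual graph} has the free triangles as vertices and the diagonals as edges.

An inner node either lies in the interior of $Q$ or is a cluster by itself. This has the following consequence.
\begin{itemize}
\item[($*$)] Every edge of the triangulation with an inner endpoint is a side of a free triangle, and the free triangles at an inner node lie in one component of the dual graph.
\end{itemize}

A \emph{filling} of the room is a forest on the set of all nodes that is contained in some triangulation and has exactly one root in each component. It has as many edges as there are inner nodes, and each of its edges has an inner endpoint. Its \emph{links} are those of its edges that are not hull edges. Rounds between fillings are defined as for trees, with the requirement that both fillings lie in one triangulation and that the rotations use its free triangles.

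A free triangle is \emph{regular} for a filling $F$ if one of its sides is in $F$ and is a hull edge of a cluster with at least three points.

\begin{lemma}\label{lem:count}
Fix a triangulation of a $k$-room $(Q,\YY)$.
\begin{enumerate}\itemsep 0pt
\item[(i)] At most $2k$ free triangles have their corners in three different clusters, and at most $2k$ edges of $Q$ join different clusters.
\item[(ii)] The triangulation contains a filling with at most $k$ links.
\item[(iii)] If it contains a filling $F$ with $\lambda$ links, then all but at most $\lambda+7k$ free triangles are regular for $F$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Suppose that there are $\beta\ge1$ such triangles and edges altogether. Join each triangle to its three clusters, and each edge to its two clusters and to the exterior of $Q$. The resulting simple bipartite graph is planar, since the hulls are disjoint and connected. Hence $3\beta\le2(\beta+k+1)-4$, and $\beta\le2k$.

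(ii) In a cluster that contains a root, connect every inner node to a root along hull edges. In every other cluster, connect the nodes by a path of hull edges. At most $k$ components lack a root. As the triangulation is connected, at most $k$ further edges complete a filling.

(iii) No free triangle has all its corners in one cluster. If the corners lie in exactly two clusters, then exactly one side is a hull edge. Let $\tau$ be the number of these triangles, and $\nu$ the number of inner nodes. Count the pairs formed by such a triangle and an endpoint of its hull edge. There are $2\tau$ pairs, and each node occurs in at most two of them. If a root and both of its neighbors along $Q$ lie in one cluster, then the hull of that cluster covers the angle of $Q$ at the root, so the root occurs in no pair. By (i), at most $4k$ roots occur. Thus $\tau\le\nu+4k$, and there are at most $\nu+6k$ free triangles.

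On the other hand, $F$ contains $\nu-\lambda$ hull edges, at most $k$ of which belong to two-point clusters. By ($*$), the others are sides of at least $\nu-\lambda-k$ distinct regular triangles.
\end{proof}

\paragraph{Pushing an edge.}
Let $F$ be a filling in a fixed triangulation, and let $e_0\in F$. Exactly one component of $F-e_0$ has no root; let $A$ be its vertex set. An edge \emph{leaves} $A$ if it has exactly one endpoint in $A$. The only edge of $F$ that leaves $A$ is $e_0$, and $F-e_0+e$ is a filling for every edge $e$ of the triangulation that leaves $A$. Every triangle has zero or two sides that leave $A$.

Let $\Phi$ be a set of diagonals that forms a forest in the dual graph. To \emph{push} $e_0$ along $\Phi$, start with a free triangle $\Delta_1$ that has $e_0$ as a side. Given $\Delta_i$, let $e_i$ be its side other than $e_{i-1}$ that leaves $A$. If $e_i\in\Phi$, continue with the free triangle $\Delta_{i+1}$ on the other side of $e_i$. Since $\Phi$ is a forest, the triangles are distinct, and the process stops at an edge $e_s\notin\Phi$.

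\begin{lemma}\label{lem:push}
If the room is a $k$-room, $F$ has $\lambda$ links, and $e_s\ne e_0$, then $O(k+\lambda)$ rounds transform $F$ into $F-e_0+e_s$.
\end{lemma}
\begin{proof}
Put $F_i=F-e_0+e_i$. One rotation in $\Delta_i$ transforms $F_{i-1}$ into $F_i$. Call $\Delta_i$ \emph{plain} if $1<i<s$ and $\Delta_i$ is regular for $F$. By Lemma~\ref{lem:count}(iii), only $O(k+\lambda)$ of the triangles are not plain. It thus suffices to transform $F_{i-1}$ into $F_j$ in two rounds whenever $\Delta_i,\dots,\Delta_j$ are all plain.

For $i\le h\le j$, the sides of $\Delta_h$ are the diagonals $e_{h-1}$ and $e_h$ and a hull edge $w_h\in F$. The edge $w_h$ borders no other free triangle. So the edges $w_h$ are distinct from each other and from $e_0$. In the first round, rotate every $w_h$ to $e_h$. In the second, rotate every $e_{h-1}$ to $w_h$. The result is $F_j$.

It remains to check the intermediate graph. The sets $\{e_{i-1},w_i,\dots,w_j\}$ and $\{e_{i-1},e_i,\dots,e_j\}$ have the same size, and each forms a connected graph on the corners of $\Delta_i,\dots,\Delta_j$. The first round therefore replaces a subtree of $F_{i-1}$ by another tree on the same vertices, and yields a filling.
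\end{proof}

The point of the next lemma is that its bound does not depend on the sizes of the clusters.

\begin{lemma}\label{lem:room}
For every $k$ there is a constant $C(k)$ such that any two fillings of a $k$-room, each with at most $k$ links, are joined by at most $C(k)$ rounds.
\end{lemma}
\begin{proof}
Let $F$ and $F'$ be the two fillings. We apply rounds to both until they coincide. First note that we can \emph{clear} any dual forest $\Phi$, that is, make a filling disjoint from $\Phi$, by pushing its edges in $\Phi$ along $\Phi$ one after another. Each push replaces a link by an edge outside $\Phi$, so the number of links does not grow. By Lemma~\ref{lem:push}, the number of rounds is bounded in terms of $k$.

\paragraph{A common triangulation.}
Start with a triangulation that contains $F$. Consider in turn each link $f$ of $F'$ that is missing from the current triangulation. The diagonals crossed by $f$ form a path in the dual graph. Clear this path from $F$, delete its diagonals, insert $f$, and complete the result to a triangulation. No link of $F'$ is deleted, since these links do not cross. After at most $k$ iterations, one triangulation contains both $F$ and $F'$.

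\paragraph{Matching the edges.}
Let $\Phi$ consist of a spanning tree of each component of the dual graph, and clear $\Phi$ from both fillings. A hull edge in $F\setminus F'$ is a side of a free triangle that is not regular for $F'$. So $|F\setminus F'|=O(k)$ by Lemma~\ref{lem:count}(iii). We show that pushing any $e\in F\setminus F'$ along $\Phi$ replaces it by an edge of $F'\setminus F$. Then $O(k)$ pushes transform $F$ into $F'$, with at most $2k$ links at any time, and Lemma~\ref{lem:push} completes the proof.

Let $H$ be the plane graph obtained from the triangulation by deleting $\Phi$ and adding a vertex outside $Q$, joined to all roots by curves outside $Q$. Let $A$ be the vertex set of the rootless component of $F-e$. Both $A$ and its complement induce connected subgraphs of $H$. So the edges of $H$ that leave $A$ form a minimal cut, which corresponds to a simple cycle in the planar dual of $H$.

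By ($*$) and the connectedness of $A$, all free triangles with a corner in $A$ lie in one component of the dual graph, and hence in one face of $H$. Every edge of the cut borders this face. The cycle therefore has length at most two. Since $F'$ is a filling, it contains an edge $e'$ that leaves $A$, and $e'\ne e$. Thus the cut is $\{e,e'\}$, and $e$ has the face on one side only. In particular, $e$ is a side of just one free triangle, so the push cannot return to $e$. It ends at an edge of the cut, which must be $e'$.
\end{proof}

Fillings of nested rooms can be combined.

\begin{lemma}\label{lem:nested}
Let $(Q,\YY)$ be a $k$-room, and let $\ZZ$ be a convex partition that splits each cluster of $\YY$ into at most $k$ clusters. Take a filling of $(Q,\YY)$, and a filling of $(\conv(Y),\ZZ)$ for each $Y\in\YY$ with $|Y|\ge3$, each with at most $k$ links. Their union is a filling of the $k^2$-room $(Q,\ZZ)$ with at most $4k^2$ links.
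\end{lemma}
\begin{proof}
Every inner node of $(Q,\ZZ)$ is inner in exactly one of the given rooms, and the roots of $(\conv(Y),\ZZ)$ are nodes of $(Q,\YY)$. So the union is a forest with one vertex of $Q$ in each component. Its edges do not cross, and each is an edge of $Q$, a hull edge, or a diagonal of $(Q,\ZZ)$. A link of the union is either one of the at most $k+k^2$ given links, or a hull edge of some $Y\in\YY$ that joins different clusters of $\ZZ$. By Lemma~\ref{lem:count}(i), there are at most $2k^2$ edges of the latter kind.
\end{proof}

\subsection{Frames}
\label{ssec:frames}

We adapt Kirkpatrick's hierarchy~\cite{Kirkpatrick} to a convex hull with many vertices. Fix three vertices $p_1,p_2,p_3$ of $\conv(S)$. A \emph{frame} is a triangulation $K$ of a set $V$, where $\{p_1,p_2,p_3\}\subseteq V\subseteq S$ and every vertex of $\conv(V)$ is a vertex of $\conv(S)$. The points of $V$ are \emph{active}. The inactive vertices of $\conv(S)$ are \emph{parked}.

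An edge of $\conv(V)$ that is not an edge of $\conv(S)$ cuts off a convex polygon from $\conv(S)$, which we call a \emph{cap}. The \emph{faces} of the frame are its triangles and its caps. Each inactive point lies in exactly one face. Let $\PP(K)$ be the convex partition of $S$ in which each active point is a cluster by itself, and the inactive points of each face, if there are any, form one cluster.

Call a vertex $v\in V\setminus\{p_1,p_2,p_3\}$ \emph{removable} if it has degree at most $144$ in $K$, and one of the following holds:
\begin{itemize}\itemsep 0pt
\item $v$ lies in the interior of $\conv(V)$; or
\item $v$ is a vertex of $\conv(V)$, and its \emph{ear} contains no other active point in its interior. Here the ear is the triangle formed by $v$ and its two neighbors along $\conv(V)$.
\end{itemize}

\begin{lemma}\label{lem:removable}
A frame with $N>3$ vertices has at least $N/24$ removable vertices.
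\end{lemma}
\begin{proof}
Fewer than $N/24$ vertices have degree above $144$. If at least $N/12$ vertices are interior, we are done. Otherwise, since a point lies in at most three ears, fewer than $N/4$ ears are nonempty. The number of removable vertices is then more than $\frac{11N}{12}-\frac N4-\frac N{24}-3$, which is at least $N/24$ for $N\ge6$. For $N\in\{4,5\}$, this case has no interior vertices, so all vertices but $p_1,p_2,p_3$ are removable.
\end{proof}

Let $I$ be an independent set of removable vertices. For $v\in I$, let $Q_v$ be the union of the faces incident to $v$. The simple polygons $Q_v$ are pairwise interior-disjoint. We define a frame $K'$ on $V\setminus I$ by changing $K$ inside each $Q_v$ as follows.

If $v$ is interior, delete it and triangulate the polygon formed by its neighbors. If $v$ is a vertex of $\conv(V)$, then its ear lies in $Q_v$, because an edge that enters the ear must end at $v$. Merge the ear with the caps at $v$ into a new cap, and triangulate the rest of $Q_v$. In this case $v$ becomes parked.

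In either frame, $Q_v$ is a union of at most $145$ faces, and all other faces are unchanged. So each cluster of $\PP(K)$ meets at most
\[
c=146
\]
clusters of $\PP(K')$, and vice versa. By Lemma~\ref{lem:removable} and the degree bound, we can choose $I$ to contain a constant fraction of $V$. Thus $O(\log n)$ such steps lead from any triangulation of $S$ to the triangle $p_1p_2p_3$.

\subsection{Standard Trees}
\label{ssec:standard}

Let $T,T'\in\TT(S)$. By Section~\ref{ssec:frames}, there are frames $K_0,\dots,K_{2m}$, with $m=O(\log n)$, such that
\begin{itemize}\itemsep 0pt
\item $K_0$ and $K_{2m}$ are triangulations of $S$ that contain $T$ and $T'$, respectively;
\item $K_m$ is the triangle $p_1p_2p_3$;
\item for $0\le t<m$, removing an independent set of removable vertices (possibly empty) leads from $K_t$ to $K_{t+1}$, and likewise from $K_{2m-t}$ to $K_{2m-t-1}$.
\end{itemize}
Let $\PP_t=\PP(K_t)$ for $0\le t\le 2m$. For all other integers $t$, let $\PP_t$ be the partition into single points, which equals both $\PP_0$ and $\PP_{2m}$. For $s\le t$, denote by $\PP[s,t]$ the common refinement of $\PP_s,\dots,\PP_t$. This is a convex partition, and extending $[s,t]$ by one at either end splits each cluster into at most $c$ clusters.

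For $0\le t\le m$, we define two chains of finer and finer partitions $\YY_0,\YY_1,\dots$, of \emph{type} $t^-$ and of \emph{type} $t^+$:
\[
\YY_{2d}=\PP[t-d,\,t+d],\qquad
\YY_{2d+1}=\begin{cases}
\PP[t-d-1,\,t+d]&\text{for type }t^-,\\
\PP[t-d,\,t+d+1]&\text{for type }t^+.
\end{cases}
\]
Each chain eventually consists of single points. The key property is that \emph{types $t^-$ and $t^+$ have the same even levels, while types $t^+$ and $(t+1)^-$ have the same odd levels}.

The rooms of a type are the pairs $(\Delta,\YY_0)$, where $\Delta$ is a face of $K_t$, and the pairs $(\conv(X),\YY_{j+1})$, where $j\ge0$, $X\in\YY_j$, and $|X|\ge3$. All of them are $c$-rooms. A \emph{standard tree} of this type is the union of
\begin{itemize}\itemsep 0pt
\item a spanning tree of $K_t$, called the \emph{skeleton};
\item the \emph{parking edges}, which join each parked point to its clockwise neighbor on $\conv(S)$;
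\item a filling with at most $c$ links for each room.
\end{itemize}
By Lemma~\ref{lem:count}(ii), every spanning tree of $K_t$ is the skeleton of some standard tree of either type.

Let us verify that such a union belongs to $\TT(S)$. Any two of the rooms are interior-disjoint, or one lies in the hull of a cluster of the other. In particular, their free spaces are disjoint. Apart from its endpoints, an edge of a filling lies in the interior of its room and outside the interiors of the hulls of the clusters. Hence no two edges cross. A point that is neither active nor parked is an inner node of exactly one room, the first one in which it is a node. Each root of a room is active, parked, or an inner node of an enclosing room. So there are $n-1$ edges, and every point is connected to the skeleton.

This argument does not depend on which fillings are used. Consequently, \emph{rounds performed in different rooms at the same time form a single round in $\TT(S)$}. The same is true, for the same reasons, of the coarser systems of rooms used below, in which some levels are skipped and some faces are merged.

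\begin{lemma}\label{lem:sign}
If standard trees of types $t^-$ and $t^+$ have the same skeleton, then they are $O(1)$ rounds apart.
\end{lemma}
\begin{proof}
Consider the rooms $(\Delta,\YY_0)$, and the rooms $(\conv(X),\YY_{2d+2})$ for $d\ge0$ and $X\in\YY_{2d}$ with $|X|\ge3$. They are the same for both types. By Lemma~\ref{lem:nested}, each of the two trees consists of the skeleton, the parking edges, and a filling with at most $4c^2$ links for each of these $c^2$-rooms. Apply Lemma~\ref{lem:room} in all of them in parallel.
\end{proof}

The skeleton can be moved almost as if the inactive points were absent. A \emph{frame round} between two spanning trees of $K_t$ is a round on the set of active points that uses only triangles of $K_t$.

\begin{lemma}\label{lem:skeleton}
Suppose that a frame round transforms $G$ into $G'$. Then $O(1)$ rounds transform any standard tree with skeleton $G$ into a standard tree of the same type with skeleton $G'$.
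\end{lemma}
\begin{proof}
We work in parallel in all triangles used by the frame round. Let $\Delta(uvw)$ be one of them, in which $uv$ rotates to $uw$, and let $B$ be the set of inactive points inside it. Put $x_0=v$. Let $x_1,\dots,x_r$ be the vertices of $\conv(B)$ visible from $u$, in angular order from $v$ toward $w$, with $r=0$ if $B$ is empty.

If $B$ is nonempty, the room $(\Delta(uvw),\YY_0)$ has a filling that consists of the link $x_0x_1$ and a path of hull edges containing $x_1x_2\cdots x_r$. By Lemma~\ref{lem:room}, we reach this filling in $O(1)$ rounds. The triangles $\Delta(ux_{i-1}x_i)$, $1\le i\le r$, and $\Delta(ux_rw)$ are empty and interior-disjoint. Perform three more rounds:
\begin{enumerate}\itemsep 0pt
\item rotate $x_{i-1}x_i$ to $ux_i$ for $i=1,\dots,r$;
\item rotate $ux_{i-1}$ to $x_{i-1}x_i$ for $i=1,\dots,r$;
\item rotate $ux_r$ to $uw$.
\end{enumerate}
Each of the first two rounds replaces a subtree on $\{u,x_0,\dots,x_r\}$ by another tree on the same vertices. These subtrees are edge-disjoint for different triangles, so the graph remains a spanning tree. After the third round, we have the fillings that we had before the first one, and the skeleton is $G'$.
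\end{proof}

\begin{lemma}\label{lem:advance}
For $0\le t<m$, every standard tree of type $t^+$ can be transformed into some standard tree of type $(t+1)^-$ in $O(1)$ rounds.
\end{lemma}
\begin{proof}
Let $I$ be the independent set removed from $K_t$. For $v\in I$, list the neighbors of $v$ as $u_1,\dots,u_d$, so that $\Delta(vu_{i-1}u_i)$ is a triangle of $K_t$ for $2\le i\le d$. If $v$ lies on the boundary of $K_t$, we take $u_1$ to be its clockwise neighbor along that boundary.

\paragraph{Step 1: Turning the vertices of $I$ into leaves.}
We make one pass for each $i=144,143,\dots,2$. In this pass we go through the vertices $v\in I$ with $d\ge i$ for which $vu_i$ is in the skeleton. We replace $vu_i$ by whichever of $vu_{i-1}$ and $u_{i-1}u_i$ reconnects the skeleton, as in~\cite[Proposition~5]{NPTZ}. Since $I$ is independent, the triangles used in one pass are distinct, and no edge is both inserted and deleted in it. So each pass is a frame round, which Lemma~\ref{lem:skeleton} carries out in $O(1)$ rounds.

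At the end, each $v\in I$ is a leaf of the skeleton, attached by the edge $vu_1$. Deleting these leaves gives a spanning tree $G'$ of $K_{t+1}$.

\paragraph{Step 2: Parking.}
Let $v\in I$ lie on the boundary of $K_t$, and let $w$ be its clockwise neighbor on $\conv(S)$. If $w=u_1$, then $vu_1$ is already the parking edge of $v$. Otherwise $vu_1$ cuts off a cap $C$. Declare $v$ to be an inner node of the room $(C,\YY_0)$. If $F$ is the current filling of the original room, then $F+vu_1$ and $F+vw$ are fillings of the modified room, each with at most $c+1$ links. Transform the former into the latter by Lemma~\ref{lem:room}.

The roots of the modified room are $u_1$, which is a vertex of $G'$, and parked points that are connected to $u_1$ by parking edges. So the graph remains a plane tree throughout, even when all these caps are treated in parallel. Afterward the tree contains all parking edges of $K_{t+1}$.

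\paragraph{Step 3: Rebuilding the even levels.}
Choose a standard tree $T^*$ of type $(t+1)^-$ with skeleton $G'$. Recall that $\YY_1,\YY_3,\dots$ are common to types $t^+$ and $(t+1)^-$. Consider the following rooms:
\begin{itemize}\itemsep 0pt
\item $(Q,\YY_1)$, where $Q$ is a polygon $Q_v$ with $v\in I$, or a common face of $K_t$ and $K_{t+1}$ outside these polygons;
\item $(\conv(X),\YY_{2j+3})$, where $j\ge0$, $X\in\YY_{2j+1}$, and $|X|\ge3$.
\end{itemize}
Each has $O(1)$ clusters. We claim that both the current tree and $T^*$ consist of $G'$, the parking edges of $K_{t+1}$, and a filling with $O(1)$ links for each of these rooms.

For all rooms other than $(Q_v,\YY_1)$, this is Lemma~\ref{lem:nested}. That lemma also shows that the current tree fills $(\Delta,\YY_1)$ with $O(1)$ links for every face $\Delta\subseteq Q_v$ of $K_t$. Take the union of these $O(1)$ fillings. If $v$ lies on the boundary of $K_t$, the corners of the faces are exactly the vertices of $Q_v$, so the union fills $(Q_v,\YY_1)$. If $v$ is interior, it is the only additional corner, and the union together with $vu_1$ is a filling. For $T^*$, use the faces of $K_{t+1}$ in $Q_v$, whose corners are exactly the vertices of $Q_v$. This proves the claim.

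Applying Lemma~\ref{lem:room} in all these rooms in parallel transforms the current tree into $T^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In $K_0$ all points are active, so $T$ is a standard tree of type $0^-$. Applying Lemmas~\ref{lem:sign} and~\ref{lem:advance} alternately, we transform $T$ into a standard tree of type $m^-$ in $O(m)$ rounds. Reversing the sequence of frames interchanges the types $m^-$ and $m^+$. So the same procedure transforms $T'$ into a standard tree of type $m^+$.

The skeletons of the two resulting trees are spanning trees of the triangle $p_1p_2p_3$. They are equal or differ by one rotation. Lemma~\ref{lem:skeleton} makes them equal, and Lemma~\ref{lem:sign} then joins the two trees. In total we have used $O(m)=O(\log n)$ rounds. The lower bound follows from~\cite[Theorem~8]{NPTZ}, or from~\eqref{eq:chain} and Theorem~\ref{thm:compatible}.
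\end{proof}

\section{Labeled Edges}
\label{sec:labeled}

In the labeled variant, the edges of a tree carry the labels $1,\dots,n-1$, and each new edge inherits the label of the edge that it replaces. Lower bounds for unlabeled trees remain valid. Hence Theorems~\ref{thm:compatible} and~\ref{thm:single} show that two labeled upper bounds of~\cite[Section~5]{NPTZ} are tight: $O(\log n)$ for simultaneous compatible exchanges and $O(n\log n)$ for single empty-triangle rotations. A short argument settles simultaneous rotations too.

\begin{propo}\label{pro:labeled}
The labels of a star centered at a vertex of $\conv(S)$ can be permuted arbitrarily by $O(1)$ simultaneous rotations. Hence the worst-case diameter for labeled trees under simultaneous rotations is $\Theta(\log n)$.
\end{propo}
\begin{proof}
Let $p$ be the center, and let $v_1,\dots,v_{n-1}$ be the leaves in angular order. Suppose first that $n-1$ is even, and group the edges into pairs $\{pv_{2j-1},pv_{2j}\}$. Three slides swap the labels of a pair~\cite{Cano}, and this can be done for any set of pairs in parallel.

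Any permutation $\pi$ of the labels on the odd edges takes four simultaneous rotations. For all $j$ at once, rotate $pv_{2j}$ to $v_{2j-1}v_{2j}$; then $pv_{2j-1}$ to $pv_{2\pi(j)}$; then $pv_{2j}$ to $pv_{2j-1}$; and finally $v_{2j-1}v_{2j}$ to $pv_{2j}$. The even edges are handled symmetrically.

Now use the standard routing argument for Bene\v{s} networks. Joining the current pair of each label to its target pair gives a $2$-regular bipartite multigraph, which splits into two perfect matchings. Swap the labels of the first matching onto the odd edges, send all labels to their target pairs, and finish with swaps. If $n-1$ is odd, every permutation is a product of three permutations that each fix $pv_1$ or $pv_{n-1}$, and the same method applies to each of them.

The last assertion follows from Theorems~\ref{thm:compatible} and~\ref{thm:main}.
\end{proof}

\section{Conclusions}
\label{sec:conclusion}

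The order of magnitude of the diameter is now known for all five single operations and for four of the five simultaneous ones. We have not determined $f_{\ses}(n)$, which still lies between $\Omega(n)$ and $O(n^2)$. The rotations in Lemmas~\ref{lem:room} and~\ref{lem:skeleton} are not all slides, so our upper bound does not carry over.

For labeled trees under simultaneous empty-triangle rotations, the bounds remain $\Omega(\log n)$ and $O(n)$. By Theorem~\ref{thm:main}, the only remaining difficulty there is to permute the labels of one fixed tree. Finally, the constant in Theorem~\ref{thm:main} is large, and we have made no attempt to optimize it. It would be interesting to know whether $f_{\sce}(n)/\log_2n$ converges, and to what value.

\begin{thebibliography}{99}

\bibitem{AAHK}
O.~Aichholzer, F.~Aurenhammer, C.~Huemer, and H.~Krasser.
Transforming spanning trees and pseudo-triangulations.
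\emph{Inform. Process. Lett.}, 97(1):19--22, 2006.

\bibitem{AAH}
O.~Aichholzer, F.~Aurenhammer, and F.~Hurtado.
Sequences of spanning trees and a fixed tree theorem.
\emph{Comput. Geom.}, 21(1--2):3--20, 2002.

\bibitem{ABD}
O.~Aichholzer, S.~Bereg, A.~Dumitrescu, A.~Garc\'{\i}a, C.~Huemer, F.~Hurtado, M.~Kano, A.~M\'arquez, D.~Rappaport, S.~Smorodinsky, D.~Souvaine, J.~Urrutia, and D.~R. Wood.
Compatible geometric matchings.
\emph{Comput. Geom.}, 42(6--7):617--626, 2009.

\bibitem{ADV}
O.~Aichholzer, J.~Dorfer, and B.~Vogtenhuber.
Constrained flips in plane spanning trees.
In \emph{Proc. Graph Drawing (GD)}, 2025. arXiv:2508.15520.

\bibitem{AR}
O.~Aichholzer and K.~Reinhardt.
A quadratic distance bound on sliding between crossing-free spanning trees.
\emph{Comput. Geom.}, 37(3):155--161, 2007.

\bibitem{AF}
D.~Avis and K.~Fukuda.
Reverse search for enumeration.
\emph{Discrete Appl. Math.}, 65(1--3):21--46, 1996.

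\bibitem{BDKUV}
H.~B. Bjerkevik, J.~Dorfer, L.~Kleist, T.~Ueckerdt, and B.~Vogtenhuber.
Flip distance of non-crossing spanning trees: NP-hardness and improved bounds.
In \emph{Proc. SoCG}, 2026. arXiv:2603.22262.

\bibitem{BKUV}
H.~B. Bjerkevik, L.~Kleist, T.~Ueckerdt, and B.~Vogtenhuber.
Flipping non-crossing spanning trees.
In \emph{Proc. SODA}, 2025. arXiv:2410.23809.

\bibitem{BRUW}
K.~Buchin, A.~Razen, T.~Uno, and U.~Wagner.
Transforming spanning trees: A lower bound.
\emph{Comput. Geom.}, 42(8):724--730, 2009.

\bibitem{Cano}
J.~Cano, J.~M. D\'{\i}az-B\'a\~nez, C.~Huemer, and J.~Urrutia.
The edge rotation graph.
\emph{Graphs Combin.}, 29(5):1207--1219, 2013.

\bibitem{Cole}
R.~Cole.
Parallel merge sort.
\emph{SIAM J. Comput.}, 17(4):770--785, 1988.

\bibitem{Galtier}
J.~Galtier, F.~Hurtado, M.~Noy, S.~P\'erennes, and J.~Urrutia.
Simultaneous edge flipping in triangulations.
\emph{Internat. J. Comput. Geom. Appl.}, 13(2):113--133, 2003.

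\bibitem{Kirkpatrick}
D.~Kirkpatrick.
Optimal search in planar subdivisions.
\emph{SIAM J. Comput.}, 12(1):28--35, 1983.

\bibitem{NPTZ}
T.~L. Nichols, A.~Pilz, C.~D. T\'oth, and A.~N. Zehmakan.
Transition operations over plane trees.
\emph{Discrete Math.}, 343(8):111929, 2020. Numbering as in arXiv:1810.02839.

\bibitem{Razen}
A.~Razen.
A lower bound for the transformation of compatible perfect matchings.
In \emph{Proc. 24th European Workshop on Computational Geometry}, 2008.

\bibitem{SS}
W.~Sims and M.~Sitharam.
Flip paths between lattice triangulations.
arXiv:2008.11292, 2020.

\end{thebibliography}

\end{document}
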